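\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\lcc}{lcc}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Clique covers of claw-free graphs]
{The Sharp Constant for Clique Covers of Claw-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The clique cover number $\cc(G)$ is the least number of cliques that cover the edges of $G$. A long-standing conjecture asserts that $\cc(G)\le n$ for every $n$-vertex graph with independence number two. This is the last open case of a question of Chen, Jacobson, K\'ezdy, Lehel, Scheinerman, and Wang on claw-free graphs. We show that the conjecture fails by the largest possible factor: there are graphs with independence number two and $\cc(G)\ge(2-o(1))n$. Together with the known upper bound, this shows that the maximum clique cover number of an $n$-vertex claw-free graph is $(2-o(1))n$. The complements of our graphs are obtained by joining many copies of a fixed triangle-free gadget at random along a graph of large girth.
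\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The \emph{clique cover number} $\cc(G)$ is the minimum size of a family of cliques such that every edge of $G$ lies in one of them. Equivalently, it is the least size of a ground set on which $G$ has a representation as an intersection graph \cite{EGP}. The \emph{local} clique cover number $\lcc(G)$ minimizes instead the largest number of covering cliques through a vertex.

Claw-free graphs have been a central test case for both parameters. Javadi, Maleki, and Omoomi \cite{JMO} bounded their local clique cover number in terms of the maximum degree. Bujt\'as, Davoodi, Gy\H{o}ri, and Tuza \cite{BDGT} proved $\lcc(G)+\chi(G)\le|V(G)|+1$ for them, and Davoodi \cite{Davoodi} recently extended this inequality to all graphs. The basic extremal problem for the total number of cliques has remained open.

Chen, Jacobson, K\'ezdy, Lehel, Scheinerman, and Wang \cite{Chen} proved that quasi-line graphs satisfy
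\begin{equation}\label{eq:conjecture}
\cc(G)\le|V(G)|,
\end{equation}
and asked whether all claw-free graphs do. Using the structure theorem of Chudnovsky and Seymour, Javadi and Hajebi \cite{JH} proved \eqref{eq:conjecture} for every connected claw-free graph with $\alpha(G)\ge3$. The remaining case, $\alpha(G)\le2$, is stated as a conjecture in \cite{JH} and studied in \cite{Charbit}. Nguyen, Scott, Seymour, and Thomass\'e \cite{NSST} report that it may date from the 1980s, and they show that no linear bound holds when $\alpha(G)=3$. For $\alpha(G)=2$, certain powers of cycles need $n$ cliques, and an upper bound of $(2-o(1))n$ is recorded in \cite{JH}. We prove that the upper bound is the truth.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and every sufficiently large $n$, there is an $n$-vertex graph $G$ with $\alpha(G)=2$ and
\[
\cc(G)>(2-\varepsilon)n.
\]
\end{theorem}

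\begin{corollary}\label{cor:sharp}
The maximum of $\cc(G)$ over $n$-vertex claw-free graphs is $(2-o(1))n$. The same holds for graphs with independence number two.
\end{corollary}

We work with the triangle-free graph $H=\overline G$ and cover its nonedges by independent sets. The upper bound spends two sets on each vertex, a neighborhood and a star of nonedges. The stars can be used with weight $1/2$, so there is always a fractional cover of weight $3n/2$. No argument that only assigns weights to nonedges can therefore prove Theorem~\ref{thm:main}.

The proof has a local part and a global part. In the local part we construct a gadget in which any system of noticeably fewer than two sets per vertex has a \emph{defect}. Two defects facing each other leave a nonedge uncovered. In the global part we place many copies of the gadget at each vertex of a graph $T$ of large girth, and join copies at random along the edges of $T$. Some additional sparse edges force each independent set to be centered at a single vertex of $T$. A small cover then leaves two adjacent vertices of $T$ with too few centered sets, and we show that sets centered elsewhere cannot repair all the resulting defects. The use of separate coordinates for different edges of $T$ is reminiscent of the partial blow-ups of Fox and Zhao \cite{FZ}.

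Section~\ref{sec:prelim} collects standard tools and recalls the upper bound. Section~\ref{sec:gadget} constructs the gadget, and Section~\ref{sec:selection} proves two selection lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:global}, and Section~\ref{sec:conclusion} gives two consequences.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are natural. We write $N[v]$ for a closed neighborhood and $\square$ for the Cartesian product. An \emph{arc} is an edge with a direction. Families are indexed, so their members may repeat.

The upper bound is not new, but its proof is short and motivates the construction.

\begin{lemma}[Upper bound, see \cite{JH}]\label{lem:upper}
Every $n$-vertex claw-free graph $G$ satisfies $\cc(G)\le2n$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected and, by the theorem of Javadi and Hajebi, that $H=\overline G$ is triangle-free. Extend $H$ to a maximal triangle-free graph $H'$ on the same vertices. The $2n$ sets
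\[
N_{H'}(v)\qquad\text{and}\qquad\{v\}\cup\bigl(N_{H'}(v)\setminus N_H(v)\bigr)
\]
are independent in $H$. Those of the first kind cover the nonedges of $H'$, by maximality. Those of the second kind cover every pair in $E(H')\setminus E(H)$ twice.
\end{proof}

\begin{lemma}\label{lem:expander}
Let $c\ge1$ and $\xi>0$. If $\Delta$ is even and sufficiently large, then for all sufficiently large $N$ there is an $N$-vertex graph of girth at least seven with the following property. Its edges split into $c$ spanning $\Delta$-regular subgraphs, and in each of them any two sets $U,U'$ of at least $\xi N$ vertices have at least $\xi^2\Delta N/4$ adjacent pairs in $U\times U'$.
\end{lemma}

\begin{proof}
Generate each subgraph by $\Delta/2$ independent uniform permutations. For fixed $U,U'$, the Chernoff bound for hypergeometric variables gives failure probability at most $\exp(-\xi^2\Delta N/16)$. There are at most $4^N$ pairs of sets. The numbers of short cycles, including loops and double edges, are asymptotically independent Poisson variables \cite{DJPP}. Hence the girth condition holds with probability bounded away from zero.
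\end{proof}

A bipartite graph with two sides of size $N$ is \emph{$\xi$-joining} if any $\xi N$ vertices on one side send an edge to any $\xi N$ vertices on the other. By taking bipartite double covers, such graphs exist for all large $N$ with maximum degree bounded in terms of $\xi$.

\begin{lemma}\label{lem:gap}
Let $R,\zeta>0$, let $x\ge1$, and put $r=\lceil4R/\zeta\rceil$. If $s_i\ge0$ and $\sum_i1/(s_i+1)\le R$, then for some $k\in\{x,2x,\dots,2^rx\}$ at most $\zeta k$ of the $s_i$ are at most $k$.
\end{lemma}

\begin{proof}
The sum of $|\{i:s_i\le k\}|/k$ over these $k$ is at most $\sum_i2/\max\{s_i,1\}\le4R$.
\end{proof}

We use the inequality $k(1-p)^{k-1}\le1/p$ and three standard results, all of which can be found in \cite{AS,ER,McD}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item (Caro--Wei) Every graph $F$ satisfies $\sum_v1/(\deg v+1)\le\alpha(F)$.
\item (Erd\H{o}s--Rado) For each $k$ there is a polynomial $f$ such that any family of more than $f(s)$ sets of size at most $k$ has $s+2$ members whose pairwise intersections coincide.
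\item (McDiarmid) If each of $M$ independent variables affects a function by at most $L$, then the function falls $x$ below its mean with probability at most $\exp(-2x^2/(ML^2))$.
\end{enumerate}

\section{A gadget that needs two sets per vertex}\label{sec:gadget}

Let $C$ be a graph on a set $B$ of \emph{points}, and let $mC$ be the union of $m$ disjoint copies of $C$ on $[m]\times B$. The vertex $(a,x)$ lies \emph{in copy $a$} and \emph{over $x$}. A \emph{system} is a family of sets $A\subseteq[m]\times B$, each equipped with a family $\mathcal I(A)$ of nonempty, pairwise intersecting subsets of $B$.

A \emph{probe} $(\tau,X,a,J)$ consists of sets $\varnothing\ne X\subseteq\tau\subseteq B$, a copy $a$, and independent sets $J_y\subseteq[m]\times\tau$ of $mC$ for $y\in X$. The sets $J_y$ must avoid $\{a\}\times X$, and $J_y\cap J_{y'}=\varnothing$ whenever $yy'\in E(C)$. Later $J_y$ will consist of neighbors of the vertex over $y$ in another copy of $C$. A member $A$ \emph{survives} the probe if $\tau\in\mathcal I(A)$ and $A$ is disjoint from some $J_y$. The probe is a \emph{defect} if
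\begin{equation}\label{eq:defect}
\alpha(C[X])\sum_{A\text{ survives}}\bigl|A\cap(\{a\}\times X)\bigr|<\tfrac12|X|^2.
\end{equation}

\begin{proposition}\label{prop:gadget}
For every $0<\varepsilon<1$ there is a triangle-free graph $C$ such that, for every $m$, every system with at most $(2-\varepsilon)|B|m$ members has a defect.
\end{proposition}

The proof uses two random probes, corresponding to the two kinds of sets in Lemma~\ref{lem:upper}. An averaging argument shows that a small system cannot resist both.

\subsection{The gadget and its random frames}

Put $\beta=\varepsilon/8$. Choose integers $\chi,t,r$ and a prime $d$, in this order, each sufficiently large. Implied constants in this section depend only on $\varepsilon$ and $\chi$.

By Lemma~\ref{lem:expander}, there is a triangle-free graph on some number $g$ of vertices in which any two sets of at least $g/\chi$ vertices are joined by an edge. Let $C_0$ be its categorical product with $K_\chi$. Then $C_0$ is triangle-free and has $\chi$ color classes of size $g$. An independent set has $g/\chi$ or more vertices in at most one class, so $\alpha(C_0)\le2g$.

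Identify $V(C_0)$ with a subset of $\mathbb F_d$, and put $B=V(C_0)\times\mathbb F_d^2$. A \emph{line} of \emph{slope} $s\in\mathbb F_d$ is a set
\[
\{(v,P+v(s,s^2)):v\in V(C_0)\},\qquad P\in\mathbb F_d^2.
\]
Every point is on one line of each slope, and two points are on at most one common line. Distinct points on a line are \emph{collinear}. Obtain $C$ by placing a copy of $C_0$ on every line. Projection to the first coordinate is a homomorphism to $C_0$, so $C$ is triangle-free.

Both probes are built on a random \emph{frame}, which is a list of points of the following form.
\begin{itemize}[leftmargin=2em]
\item The \emph{roots} are the points of a uniformly random line whose first coordinates lie in an independently chosen subset of $V(C_0)$.
\item A further $O(t^6)$ points are added successively. Each is a \emph{child} of an earlier point, meaning an independent uniform point collinear with it.
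\item There is a set $\mathbb Z_q$ of colors, where $q\le\chi$. An integer $\rho\in(r,2r]$ is chosen uniformly, and each color receives $2^\rho$ independent uniform \emph{remote} points.
\end{itemize}
Let $\tau$ be the set of points of the frame. The number of positions is at most some $s_0$ independent of $d$. Two positions are \emph{close} if they are both roots or are parent and child. The frame is \emph{regular} if the lines used have distinct slopes, its points are distinct, and only close positions hold collinear points.

\begin{lemma}\label{lem:frame}
A position takes a given value with probability $O(1/|B|)$, and two positions take given values with probability $O(1/(d|B|))$. For two positions that are not close, the probability that they take given values and all slopes are distinct is $O(1/|B|^2)$. The frame is regular with probability $1-O(s_0^2/d)$.
\end{lemma}

\begin{proof}
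The claims about remote points are clear. Condition on all first coordinates. The second coordinate of any other position is uniform and independent of the slopes. The difference of two such coordinates is a nonempty sum of terms $\lambda(s,s^2)$, with $\lambda\ne0$ and independent uniform slopes $s$. There are at least two terms if the positions are not close.

The equation $\lambda(s,s^2)+\lambda'(s',s'^2)=P$ has at most two solutions with $s\ne s'$. Indeed, if $\lambda+\lambda'\ne0$ it reduces to a quadratic equation in $s$, and otherwise it determines $s-s'$ and $s+s'$. This proves the bounds for pairs. The last claim follows because there are $O(d|B|)$ equal or collinear pairs of points.
\end{proof}

Fix a system with at most $(2-\varepsilon)|B|m$ members. If the sets of size at most $s_0$ in $\mathcal I(A)$ have a common point, choose one as the \emph{center} of $A$. Otherwise each of these sets contains one of at most $s_0^2$ fixed pairs of distinct points. To see this, fix one such set $\tau_0$ and, for every $x\in\tau_0$, another one avoiding $x$.

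In each probe, $a\in[m]$ is uniform and independent of the frame, $X$ is a set of roots, and each $J_y$ is one of certain sets $J_c$, $c\in\mathbb Z_q$. The rules defining $J_c$ apply to every frame, and they give a probe when the frame is regular and $X\ne\varnothing$. They have two common features.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item The set $J_c$ contains every vertex over a remote point of color $c$.
\item Given $a$ and a regular frame, for each root $x$ and color $c$ the vertices $(a',x)$ with $a'\ne a$ lie in $J_c$ independently, each with probability at least $\beta/\chi$.
\end{enumerate}
A member $A$ \emph{escapes at} a root $x$ if the frame is regular, $x\in X$, $(a,x)\in A$, $\tau\in\mathcal I(A)$, and $A$ is disjoint from some $J_c$. For a regular frame, the number $I$ of escapes bounds the sum in \eqref{eq:defect}. An escape is \emph{distant} unless $A$ has its center at $x$ or at a position close to $x$.

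\begin{lemma}\label{lem:distant}
The expected number of distant escapes is $O(1/r)$.
\end{lemma}

\begin{proof}
Fix a member $A$ and a root position $x$. Condition on the frame, and let $\mu$ be the number of vertices of $A$ over $x$. By (P2), the probability of an escape is at most $\chi\mu(1-\beta/\chi)^{\mu-1}/m=O(1/m)$. An escape also requires that $\mu\ge1$, that $\tau\in\mathcal I(A)$, and that $A$ has no vertex over the remote points of some color. It suffices to show that the frame permits a distant escape with probability $O(1/(r|B|))$.

If $A$ has no center, this probability is $O(s_0^4/(d|B|))$. Otherwise the center must be a point of the frame. Let $\theta$ be the proportion of points over which $A$ has a vertex. By Lemma~\ref{lem:frame}, the nonremote positions for the center contribute
\[
O\bigl(t^6\theta(1-\theta)^{2^r}/|B|\bigr)=O\bigl(t^62^{-r}/|B|\bigr).
\]
The remote positions contribute
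\[
O\Bigl(\frac1{r|B|}\sum_{\rho\ge1}2^\rho\theta(1-\theta)^{2^\rho-1}\Bigr),
\]
and the last sum is bounded by an absolute constant.
\end{proof}

\subsection{Weak vertices}

Declare each copy \emph{reserved} independently with probability $\beta$. The \emph{experiment at} a point $z$ chooses a sample $S$ of $t^2$ independent uniform points collinear with $z$, and tosses a fair coin for each unreserved copy $a'$. It selects $(a',z)$ on heads and all of $\{a'\}\times S$ on tails. A member with center $z$ is \emph{$a$-free} if it has no selected vertex outside copy $a$.

Given the reserved copies, let $w^+(a,z)$ be the expected number of $a$-free members with center $z$ that contain $(a,z)$. Let $w^-(a,z)$ be the expected number that avoid $(a,z)$ but meet $\{a\}\times S$.

Suppose a member with center $z$ has vertices over $\{z\}\cup S$ in exactly $k$ copies. Averaged over reservations and coins, its contribution to $\sum_a(w^+(a,z)+w^-(a,z))$ is at most
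\[
k\Bigl(\frac{1+\beta}2\Bigr)^{k-1}\le1+\beta.
\]
Thus for one of the two signs, the mean of $w^\pm(a,z)$ over the reservations and a uniform vertex $(a,z)$ is at most $(1+\beta)(1-4\beta)\le1-3\beta$. Fix this sign. Call $(a,z)$ \emph{weak} if $a$ is unreserved and $w^\pm(a,z)\le1-\beta$. The second condition holds with probability at least $2\beta$, so a uniform vertex is weak with probability at least $\beta$.

\subsection{The two probes}

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
\emph{The positive sign.} Use one color and one uniform root $x$, and put $X=\{x\}$. Give $x$ a set of $t^2$ children, and give each of them $t^4$ children. Toss a fair coin for every copy $a'\ne a$. On heads, put into $J$ the vertices of that copy over $x$ and over the grandchildren. On tails, put in those over the children. In copy $a$, put in the vertices over the grandchildren. Add the vertices required by (P1).

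These choices contain the experiment at $x$. By Markov's inequality, with probability at least $\beta^2$ the vertex $(a,x)$ is weak and no member centered at $x$ escapes.

Now condition on a child $u$ being the center of $A$. The point $x$ and the $t^4$ children of $u$ are then independent and identically distributed. Suppose $A$ has vertices over them in $k$ copies. An escape requires that $x$ is the only one of these positions over which $A$ meets copy $a$, and that the other $k-1$ copies show tails. By symmetry among the positions, its probability is at most
\[
\frac{\E[k2^{1-k}]}{(t^4+1)m}\le\frac1{t^4m}.
\]
Summing over members and children gives $O(t^{-2})$ expected escapes. By Lemmas~\ref{lem:frame} and~\ref{lem:distant}, some regular outcome has $I=0$. It is a defect.

\smallskip
\emph{The negative sign.} Put $S_\chi=\sum_{q=2}^\chi1/(q\log q)$, which tends to infinity with $\chi$. Choose $q\in\{2,\dots,\chi\}$ with probability $1/(S_\chi q\log q)$. Choose $q$ classes of $C_0$ uniformly and label them by $\mathbb Z_q$. The roots are the $qg$ points of a random line in these classes. Write $c(x)$ for the label of a root $x$. Let $X$ consist of the roots $x$ for which $(a,x)$ is weak, and put $J_y=J_{c(y)}$. Since $\E[|X|/(qg)]\ge\beta$,
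\begin{equation}\label{eq:many-weak}
\Pp(|X|\ge\beta qg/2)\ge\beta/2.
\end{equation}

Give every root $t$ children of each color. Give every such child $u$ a set $S_c(u)$ of $t^2$ children for each color $c$. Besides (P1), use the following rules.
\begin{itemize}[leftmargin=2em]
\item Every reserved copy $a'\ne a$ chooses a uniform shift $e(a')\in\mathbb Z_q$. For each root $x$, put $(a',x)$ into $J_{c(x)+e(a')}$.
\item For a child $u$ whose color is not $c$, put $[m]\times S_c(u)$ into $J_c$.
\item For a child $u$ of color $c$, run the experiment at $u$ with sample $S_c(u)$ and fresh coins. Put the selected vertices outside copy $a$ into $J_c$. Call $u$ \emph{successful} if no $a$-free member centered at $u$ avoids $(a,u)$ and meets $\{a\}\times S_c(u)$. Put $(a,u)$ into $J_c$ if $u$ is successful, and put in $\{a\}\times S_c(u)$ otherwise.
\end{itemize}
On a regular frame the sets $J_c$ are independent and pairwise disjoint. Note that roots are used only in reserved copies other than $a$, where their children are never used. There are three kinds of escapes that are not distant.

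First, suppose the center is a child $u$ of the root $x$ at which $A$ escapes, and that $A$ misses $J_c$. The last two rules ensure that $A$ avoids $\{a\}\times S_c(u)$. Suppose $A$ has vertices over $\{x\}\cup S_c(u)$ in $k$ copies. Each of the $k-1$ copies other than $a$ independently puts one of these vertices into $J_c$ with probability at least $\beta/\chi$. If the root is chosen uniformly, then given $u$ the points $x$ and $S_c(u)$ are again independent and identically distributed. The symmetry argument bounds the conditional probability of this escape by $\chi/(\beta t^2m)$. There are $O(t)$ children, so the expected number of these escapes is $O(1/t)$.

Second, suppose the center $z$ is a root and $A$ escapes at another root. Condition on the reservations and on $a$. Let $\theta$ be the proportion of points collinear with $z$ over which $A$ has a weak vertex. A weak vertex over a child of color $c$ enters $J_c$ with probability at least $\beta$. This probability is $1/2$ outside copy $a$, and in copy $a$ it is at least $1-w^-\ge\beta$. Hence the $t$ children of $z$ of color $c$ all fail to put a vertex of $A$ into $J_c$ with probability at most $(1-\beta\theta)^t$, independently of the shifts.

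If $A$ has $\mu$ vertices over a point $x$, of which $\mu'$ are in reserved copies, put $\varphi(x)=\mu(1-1/\chi)^{\mu'}$. The mean of $\varphi(x)^2$ over the reservations is at most $\mu^2(1-\beta/\chi)^\mu=O(1)$. Let $\operatorname{avg}$ denote the average over points $x$ collinear with $z$. An escape at $x$ needs a weak vertex of $A$ over $x$, in an unreserved copy $a$. By Cauchy--Schwarz, the expected number of escapes of $A$ of this kind is at most
\[
O\Bigl(\frac1{|B|m}\Bigr)\,
\E\Bigl[(\operatorname{avg}\varphi^2)^{1/2}\,\theta^{1/2}(1-\beta\theta)^t\Bigr]
=O\Bigl(\frac1{|B|m\sqrt t}\Bigr).
\]
The total over all members is $O(t^{-1/2})$.

Third, suppose $A$ escapes at its center, over which it has $\mu$ vertices. Given $q$, the center is a root with probability $qg/|B|$. The contribution of $A$ to $\E[I/(q^2g)]$ is therefore at most
\[
\frac1{|B|mS_\chi}\sum_{q\ge2}\frac{\mu}{q^2\log q}\min\bigl\{1,\ q(1-\beta/q)^{\mu-1}\bigr\}.
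\]
The sum is bounded in terms of $\beta$ alone. This is clear for bounded $\mu$. For large $\mu$, put $q_0=\beta(\mu-1)/(3\log\mu)$. Each term with $q\le q_0$ is at most $\mu^{-2}$, and the remaining terms add up to at most a constant times $\mu/(q_0\log q_0)$.

Thus $\E[I/(q^2g)]<\beta^3/64$ when $\chi$, $t$, and $r$ are large. By Markov's inequality and \eqref{eq:many-weak}, some regular outcome has $|X|\ge\beta qg/2$ and $I<\beta^2q^2g/16$. Since $\alpha(C[X])\le2g$, it satisfies \eqref{eq:defect}.
\end{proof}

\section{Independent transversals and generic partitions}\label{sec:selection}

The first lemma of this section will dispose of covering sets that are centered at other vertices of $T$. It finds an independent transversal in a setting where choosing a vertex creates new sets that must be met.

\begin{lemma}\label{lem:transversal}
Fix $R$, let $\ell$ be sufficiently large, and put $\Delta=\ell^{20}$ and $\alpha_0=\lceil3\ell\log\Delta\rceil$. There is a graph $\Psi$ on $\Delta$ vertices, with $\omega(\Psi)\le41$ and $\alpha(\Psi)\le\alpha_0$, for which the following holds.

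Consider a family of sets $\Gamma\subseteq V(\Psi)$, each carrying one of $R$ tags. Some sets have an \emph{owner} $u\in V(\Psi)$, with $\Gamma\cap N[u]=\varnothing$. Suppose that
\[
\sum_{\Gamma\text{ owned}}\frac1{|\Gamma|+1}\le R,
\qquad
\sum_{\Gamma\text{ unowned}}\frac1{|\Gamma|+1}\le\frac{R\alpha_0}\Delta.
\]
Then the union of the family contains an independent set $W$, with one tag assigned to each of its vertices, such that every set that is unowned or has its owner in $W$ contains a vertex of $W$ with the same tag.
\end{lemma}

\begin{proof}
Take the random graph with edge probability $1/\ell$. The bounds on $\omega$ and $\alpha$ hold with high probability by first moments. Call a vertex \emph{heavy} for $\Gamma$ if it has more than $3|\Gamma|/\ell$ neighbors in $\Gamma$. If $|\Gamma|\ge\Delta/\ell^2$, then $\ell^4$ heavy vertices send at least $2\ell^3|\Gamma|$ edges to the rest of $\Gamma$. For fixed sets this has probability at most $e^{-\ell\Delta/3}$. We may therefore assume that every such $\Gamma$ has fewer than $\ell^4$ heavy vertices.

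The family has $O(\Delta)$ sets, of which $O(\alpha_0)$ are unowned. By Lemma~\ref{lem:gap}, there is $k=\Theta(\Delta\ell^{-1.01})$ such that at most $k/4$ owned sets have size at most $k$. All unowned sets are larger than $k$. Call a set \emph{small} if its size is at most $\Delta\ell^{-2/3}$. There are $O(\ell^{0.34})$ small unowned sets and $O(\Delta\ell^{-2/3})$ small owned sets. Let $U$ be the set of owners of small sets.

Forbid the owners of sets of size at most $k$, and the vertices that own more than $\ell^{0.4}$ small sets. At most $k/2$ vertices are forbidden. Discard the sets they own. From every other set delete the forbidden vertices, and then keep the larger of its parts inside and outside $U$. Call the result \emph{inner} or \emph{outer} accordingly. It has at least a quarter of the original size, and it keeps its status as small or not small.

Form an auxiliary graph by joining the owner of each set to the vertices heavy for that set. It has no loops and $O(\Delta\ell^4)$ edges. Initially a vertex is \emph{available} unless it is forbidden, has auxiliary degree above $\ell^8$, or is heavy for an unowned set. The last two conditions exclude $O(\Delta\ell^{-4})$ vertices.

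We add available vertices to $W$ one at a time. Each choice makes that vertex and its neighbors in both graphs unavailable. A set is \emph{active} if it is unowned or its owner is available or in $W$. No vertex of $W$ is heavy for an active set. Hence, while $|W|\le\ell^{0.9}$, at least half of every active set is available.

Say that a set is \emph{met} once it contains a vertex of $W$ with its tag. We proceed in three stages.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item For each tag, greedily meet all active inner sets, using vertices of $U$. Each step meets an $\Omega(k/|U|)$ proportion of the remaining sets with that tag. This takes $O(\ell^{0.35})$ steps.
\item In the same way, meet all active outer sets that are not small, using vertices outside $U$. This takes $O(\ell^{2/3}\log\ell)$ steps.
\item Use one vertex outside $U$ for each small outer set that is unowned or has its owner in $W$. All these owners were chosen in stage (i), so this takes $O(\ell^{0.75})$ steps.
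\end{enumerate}
The total is below $\ell^{0.9}$. Every set that is unowned or has its owner in the final $W$ was active throughout, so it is met.
\end{proof}

The second lemma concerns partitions. Fix a graph $T$ and integers $D,\Lambda,m'$, and put $m=\Lambda m'$. For $i\in V(T)$, the \emph{group} $V_i=\{i\}\times[\Lambda]\times[m']$ consists of $m$ \emph{blocks}. The middle coordinate of a block is its \emph{level}. For each arc $ij$ and each $s\in[D]$, let $\mathcal P_{ij}^s$ be a partition of $V_i$ into $m'$ labeled \emph{cells}, each containing one block of every level. These cells \emph{face} $j$.

For an arc $ij$, the \emph{front cells} are all cells facing $j$, in any group. The \emph{side cells} are the cells in $V_i$ that do not face $j$. A \emph{relation} is a bipartite graph between the side cells and the front cells. A block $a\in V_i$ is \emph{tied to $v$ through $z$} if $z$ is a side cell containing $a$ that is related to a front cell containing $v$. A \emph{knot} is one of the following:
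\begin{itemize}[leftmargin=2em]
\item a block tied to itself;
\item blocks $a,v$ with $a$ tied to $v$ through two different cells;
\item three distinct blocks, every two of which are tied in some direction.
\end{itemize}

\begin{lemma}\label{lem:partitions}
Fix $T$, $D$, $L$, and $\xi>0$. If $\Lambda$ and then $m'$ are sufficiently large, the partitions can be chosen so that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item cells from different partitions share at most two blocks;
\item for every arc and every relation of maximum degree at most $L$, some set of at most $3\xi m$ blocks meets all knots.
\end{enumerate}
\end{lemma}

\begin{proof}
Generate each partition by $\Lambda$ independent uniform permutations of $[m']$. The expected number of violations of (i) is $O(1/m)$.

For (ii), fix the arc and reveal the partitions into front cells. There are at most $m^{cm/\Lambda}$ relations on the cell labels, where $c$ does not depend on $\Lambda$. Fix one. A potential knot, with its side cells specified, prescribes some number $h\le3$ of distinct memberships of a block in a side cell.

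There are $O(m^h)$ potential knots with a given $h$. Indeed, the target of a tie leaves $O(1)$ choices for its side cell, so it suffices to count the blocks. Their number exceeds $h$ only when, among three blocks, two ties start at the same block and use the same cell. In that case $h=2$, and this block and cell leave $O(1)$ choices for the rest.

Any $h$ distinct memberships hold together with probability at most $(e/m')^h$. Thus $k=\lceil\xi m\rceil$ disjoint knots occur with probability at most $O(1)^k/k!=m^{-\xi m+o(m)}$. For $\Lambda>2c/\xi$, a union bound excludes this for all relations. The blocks of a maximal family of disjoint knots then give (ii).
\end{proof}

\section{Proof of the lower bound}\label{sec:global}

Fix $0<\varepsilon<1/2$, and let $C$ on $B$ be given by Proposition~\ref{prop:gadget}. A \emph{kind} is a pair $(\tau,X)$ with $\varnothing\ne X\subseteq\tau\subseteq B$. Let $\nu$ be the number of kinds. Choose
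\[
K,\quad 1/\gamma,\quad R,\quad \ell,\quad N,\quad K',\quad D,\quad 1/\delta,\quad t,\quad K'',\quad 1/\xi,\quad \Lambda
\]
in this order, each sufficiently large, with $\ell$ even. Finally let $m'\to\infty$, and put $m=\Lambda m'$ and $n=N|B|m$. We construct a triangle-free graph $H$ on $n$ vertices whose nonedges cannot be covered by $(2-4\varepsilon)n$ independent sets.

\subsection{The construction}

Let $\Psi$, $\Delta$, and $\alpha_0$ be as in Lemma~\ref{lem:transversal}. Let $T$ be an $N$-vertex graph from Lemma~\ref{lem:expander}, with parameter $\varepsilon/\nu$ and one $\Delta$-regular subgraph for each kind. Write $(\tau_{ij},X_{ij})$ for the kind of an edge $ij$. Define a graph $\Psi_j$ on the neighbors of $j$ by placing a copy of $\Psi$ on the neighbors of each kind and joining neighbors of different kinds completely. Then $\alpha(\Psi_j)\le\alpha_0$.

Take the groups and partitions of Lemma~\ref{lem:partitions}, with $L$ large in terms of the constants up to $1/\xi$. The vertices of $H$ are the pairs $(a,x)$, where $a$ is a block and $x\in B$. Every block carries a copy of $C$. There are two further types of edges.

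\smallskip
\emph{Sparse edges.} For each edge $ii'$ of $\Psi_j$ and each $s\in[D]$, place a $\delta$-joining graph between $\mathcal P_{ij}^s$ and $\mathcal P_{i'j}^s$, with degree bounded in terms of $\delta$. Their union is a graph $\Phi_j$ on the cells facing $j$. Call distinct $i,i'\in V(T)$ \emph{separated} if they have no common neighbor $j$ with $\tau_{ij}\cap\tau_{i'j}\ne\varnothing$. Single out one partition $\mathcal P_i$ of each group. For separated $i,i'$, place a $\xi$-joining graph of bounded degree between $\mathcal P_i$ and $\mathcal P_{i'}$. Two cells are \emph{in contact} if they are adjacent in one of these graphs or in some $\Phi_j$.

Take a graph on the set $[\Lambda]$ of levels from Lemma~\ref{lem:expander}, with parameter $\xi/|B|$ and subgraphs indexed by $B\times B$. Order $V(T)$. Suppose blocks $a\in V_i$ and $a'\in V_{i'}$, with $i<i'$, lie in cells in contact, and their levels form an edge with index $(x,x')$. Then join $(a,x)$ to $(a',x')$. Let $H_0$ be the graph constructed so far.

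A vertex set is \emph{dense} in a cell if it meets at least $\xi\Lambda$ blocks of the cell. It then has at least $\xi\Lambda/|B|$ vertices there over a single point. Consequently,
\begin{equation}\label{eq:contact}
\text{no independent set of $H_0$ is dense in two cells in contact.}
\end{equation}
Call two blocks \emph{near} if one can be reached from the other in at most two steps, each between blocks of cells in contact. A block is near $O(1)$ others as $m\to\infty$.

\smallskip
\emph{Random edges.} For a block $a$ in a group adjacent to $j$, let $\sigma_j(a)$ consist of the cells facing $j$ that contain $a$, together with their neighbors in $\Phi_j$. For a set $Z$ of blocks, $\sigma_j(Z)$ is the corresponding union. Every block $b\in V_j$ chooses a fair bit for each cell facing $j$. It \emph{accepts} $a$ if its bits on $\sigma_j(a)$ equal $1$ on the cells containing $a$ and $0$ on the others.

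For each edge $ij$ and all $a\in V_i$, $b\in V_j$, choose a \emph{pattern} $\pi(a,b)\subseteq\tau_{ij}\times\tau_{ij}$ uniformly among those independent in $C\square C$, and let $\pi(b,a)$ be its transpose. All bits and patterns are chosen independently. If $a$ and $b$ accept each other and are not near, join $(a,x)$ to $(b,y)$ for every $(x,y)\in\pi(a,b)$. This completes $H$.

Two blocks in adjacent groups accept each other and have any prescribed pattern with probability at least
\[
p=4^{-s_*}2^{-|B|^2},
\]
where $s_*\ge D$ is an upper bound on $|\sigma_j(a)|$ that does not depend on $t$ or on the later constants.

\begin{lemma}\label{lem:triangle-free}
The graph $H$ is triangle-free.
\end{lemma}

\begin{proof}
The graph $H_0$ is triangle-free, because $C$ and the graph of levels are triangle-free and two blocks are joined by at most one sparse edge. A triangle with exactly one random edge would make the blocks at its ends near. A triangle with three random edges would give a triangle in $T$.

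Suppose random edges join a vertex of a block $b\in V_j$ to both ends of an edge $e$ of $H_0$. Since patterns are independent in $C\square C$, the edge $e$ is sparse. Its groups are not separated, and $j$ is their only common neighbor. So its blocks lie in cells adjacent in $\Phi_j$. But $b$ cannot accept two such blocks.
\end{proof}

For a vertex set $Q$, obtain $Q^-$ by deleting $Q\cap(V_i\times\{x\})$ whenever this set has more than $\log^2m$ vertices.

\begin{lemma}\label{lem:small-side}
With high probability, the following holds for every independent set $Q$ of $H$ and every edge $ij$ of $T$. Of any two vertices of $Q$, one in $V_i\times\tau_{ij}$ and one in $V_j\times\tau_{ij}$, at least one lies in $Q^-$.
\end{lemma}

\begin{proof}
Fix $x,y\in\tau_{ij}$ and $\lceil\log^2m\rceil$ blocks in each of $V_i$ and $V_j$. On each side, a constant proportion of these blocks can be chosen with pairwise disjoint $\sigma$-sets. This gives $\Omega(\log^4m)$ pairs $(a,b)$ that are not near and for which the edges $(a,x)(b,y)$ appear independently, each with probability at least $p$. There are only $\exp(O(\log^3m))$ choices of blocks.
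\end{proof}

\subsection{Centers and profiles}

Let $Q$ be independent in $H_0$. It is \emph{big} at $j$ if it is dense in at least $\xi m'$ cells of $\mathcal P_j$. Otherwise it meets at most $2\xi m$ blocks of $V_j$. By \eqref{eq:contact}, no two vertices at which $Q$ is big are separated. Since $T$ has girth at least seven, all these vertices have a common neighbor. Choose one and call it the \emph{center} $u(Q)$. The family
\[
\mathcal I(Q)=\{\tau_{u(Q)j}:Q\text{ is big at }j\}
\]
is pairwise intersecting.

Say that $Q$ is \emph{wide} at $j$ if it is big at $j$ and, for more than $D/2$ values of $s$, it is dense in at least $\delta m'$ cells of $\mathcal P^s_{j\,u(Q)}$. By \eqref{eq:contact}, the vertices at which $Q$ is wide are independent in $\Psi_{u(Q)}$. So there are at most $\alpha_0$ of them.

Let $\mathcal Q$ be a family of at most $(2-4\varepsilon)n$ independent sets of $H_0$. Its \emph{profile} records, for each member $Q$, the set $Q^-$, the center, and the vertices at which $Q$ is big or wide. There are $\exp(O(m\log^3m))$ profiles. All choices in Sections~\ref{sec:cores}--\ref{sec:count} depend only on the profile, and not on the random bits and patterns.

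\subsection{Cores and helpers}\label{sec:cores}

A set $Q$ cannot cover a nonedge at $(b,y)$ if it contains a neighbor of $(b,y)$. We now choose, for each block met by $Q$, other blocks that may supply such neighbors.

Fix an arc $ij$. We shall twice use the following relation. Suppose that some blocks $a\in V_i$ are assigned sets $Z(a)$ of blocks in groups adjacent to $j$. Assume that the sizes of these sets, and the number of them containing any one block, are bounded independently of $\xi$, $\Lambda$, and $m$. A front cell is \emph{popular} for a side cell $z$ if it belongs to $\sigma_j(Z(a))$ for at least $\xi\Lambda$ blocks $a\in z$. Relate $z$ to its popular cells and to their neighbors in $\Phi_j$. Since all cells have $\Lambda$ blocks, double counting bounds the degrees of this \emph{popularity relation} by $O(1/\xi)\le L$. Moreover,
\begin{equation}\label{eq:unpopular}
\begin{gathered}
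\text{if $a\in z$ is not tied to $v$ through $z$,}\\
\text{then no cell of $\sigma_j(v)$ is popular for $z$.}
\end{gathered}
\end{equation}

The \emph{trace} of $Q\in\mathcal Q$ is the set of blocks of $V_i$ in which $Q^-$ has a vertex over $\tau_{ij}$. Discard the $o(m)$ blocks lying in more than $\log^3m$ traces. For a remaining block $a$ of the trace of $Q$, choose a largest set of other remaining blocks $v$ of that trace for which the sets $\sigma_j(v)\setminus\sigma_j(a)$ are pairwise disjoint. These are the \emph{petals} of $(Q,a)$. By the Erd\H{o}s--Rado lemma, at most $f(s)$ blocks of a trace have at most $s$ petals, for a polynomial $f$ depending only on $s_*$. The \emph{core} of $Q$ consists of those with at most $t$ petals.

Next discard the blocks lying in more than $K''$ cores, and remove them from the cores. Assign to each remaining block $a$ the set consisting of $a$ and all blocks that share a core with it. Apply Lemma~\ref{lem:partitions}(ii) to the resulting \emph{first popularity relation}. Discard the blocks it provides, again removing them from the cores. In total, at most $\varepsilon m/(4\nu|B|)$ blocks have been discarded for this arc.

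For an undiscarded block $a$, let $Z_1(a)$ consist of $a$ and the blocks that share a core with $a$ and are tied to it in neither direction. If $a$ is in the core of $Q$, the \emph{helpers} of $(Q,a)$ are the other blocks of the core that lie in $Z_1(a)$. An undiscarded block $a$ of the trace that is not in the core is \emph{outlying} for $Q$. In that case the helpers are the petals.

Give each block $v\in V_i$ an independent uniform \emph{role} $(x,y)\in\tau_{ij}^2$. It \emph{excludes $Q$ at $y$} if $(v,x)\in Q^-$. Let $k(Q,a)$ be the minimum, over $y\in\tau_{ij}$, of the number of helpers that exclude $Q$ at $y$. Put
\[
h_{ij}(Q)=\sum_{a\text{ in the core}}\frac1{k(Q,a)+1},
\qquad
h'_{ij}(Q)=\sum_{a\text{ outlying}}(1-p)^{k(Q,a)}.
\]
A helper excludes $Q$ at a given $y$ with probability at least $|B|^{-2}$. With $s$ helpers, we therefore have $\E[1/(k(Q,a)+1)]\le|B|^3/(s+1)$. No core contains three pairwise tied blocks, so the Caro--Wei bound for the graph of untied pairs gives $\E h_{ij}(Q)\le2|B|^3$. Also
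\[
\E h'_{ij}(Q)\le\zeta_t:=|B|\sum_{s>t}f(s)\bigl(1-p|B|^{-2}\bigr)^s,
\]
and $\zeta_t\to0$ as $t\to\infty$.

We next prepare the input for Lemma~\ref{lem:transversal}. Fix $j$ and a kind $(\tau,X)$, and work in the corresponding copy of $\Psi$ in $\Psi_j$. For $x\in\tau$, let $\Gamma_x(Q)$ be the set of vertices $i$ of this copy such that $(v,x)\in Q^-$ for some block $v$ of the core of $Q$ for the arc $ij$. We distinguish three cases.
\begin{itemize}[leftmargin=2em]
\item If $Q$ is wide at $j$, these sets are unowned, and $\lambda=\Delta/\alpha_0$.
\item If $Q$ is big but not wide at $j$ and $u(Q)$ lies in this copy of $\Psi$, delete $N[u(Q)]$ from the sets. Their owner is $u(Q)$, and $\lambda=1$.
\item Otherwise replace the sets by $\varnothing$, and put $\lambda=0$.
\end{itemize}
For an arc $ij$ of this kind, define
\[
w_{ij}(Q)=\lambda\sum_{x:\ i\in\Gamma_x(Q)}\frac1{|\Gamma_x(Q)\setminus N[i]|+1}.
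\]
The Caro--Wei bound in the complement of $\Psi[\Gamma_x(Q)]$ gives $\sum_iw_{ij}(Q)\le41|B|\lambda$. A set $Q$ is wide at no more than $\alpha_0$ vertices and big at no more than $\nu\Delta$. Hence
\begin{equation}\label{eq:total-weight}
\sum_{\text{arcs }ij}\ \sum_{Q\in\mathcal Q}w_{ij}(Q)\le82\nu|B|\Delta\cdot2n.
\end{equation}

The weights do not depend on the roles. By Markov's inequality, we can fix the roles for every arc so that
\begin{align}
\sum_{u(Q)=i}h_{ij}(Q)&\le10|B|^3\,|\{Q:u(Q)=i\}|,\label{eq:roles-major}\\
\sum_Qw_{ij}(Q)h_{ij}(Q)&\le10|B|^3\sum_Qw_{ij}(Q),\label{eq:roles-weight}\\
\sum_Qh_{ij}(Q)&\le20|B|^3n,\qquad\sum_Qh'_{ij}(Q)\le10\zeta_tn.\label{eq:roles-all}
\end{align}

\subsection{Defects at both ends of an edge}

Call $i\in V(T)$ \emph{light} if it is the center of at most $(2-2\varepsilon)|B|m$ members of $\mathcal Q$. At least $\varepsilon N$ vertices are light. For an arc $ij$ with $i$ light, an undiscarded block $a$ is \emph{eligible} if the sum of $1/(k(Q,a)+1)$, over the sets $Q$ with center $i$ whose core contains $a$, is at most $80\nu|B|^5/\varepsilon$. By \eqref{eq:roles-major}, all but $\varepsilon m/(2\nu|B|)$ blocks of $V_i$ are eligible.

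For an eligible block $a$, Lemma~\ref{lem:gap} gives $k(a)\le K$ such that at most $k(a)/|B|$ of these sets have $k(Q,a)\le k(a)$. A set $Q\in\mathcal Q$, with any center, is \emph{hard at $a$} if its core contains $a$ and $k(Q,a)\le k(a)$.

A \emph{certificate} for $a$ is a probe $(\tau_{ij},X_{ij},a,J)$ in $V_i\times B$ with $|\bigcup_yJ_y|\le k(a)$ and
\begin{equation}\label{eq:certificate}
\alpha(C[X_{ij}])\sum_Q\bigl|Q^-\cap(\{a\}\times X_{ij})\bigr|<\tfrac12|X_{ij}|^2.
\end{equation}
Here the sum is over the sets $Q$ that have center $i$, are hard at $a$, are big at $j$, and have $Q^-\cap J_y=\varnothing$ for some $y$. The \emph{support} of the certificate consists of $a$ and the blocks meeting $\bigcup_yJ_y$. The arc is \emph{deficient} if it has at least $2\gamma m$ certificates with pairwise disjoint supports.

\begin{lemma}\label{lem:edge}
There is an edge of $T$ both of whose arcs are deficient and satisfy $\sum_Qw(Q)\le R_0m$, where $R_0$ depends only on $\varepsilon$ and $|B|$.
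\end{lemma}

\begin{proof}
Let $i$ be light, and choose one arc of each kind leaving $i$. We show that one of the chosen arcs is deficient, by finding certificates one at a time. A block is \emph{used} if it lies in the support of an earlier certificate. Suppose that at most $\varepsilon m/(2|B|)$ blocks are used.

Form a system on $V_i\times B$ as follows. For each $Q$ with center $i$, take the part of $Q^-$ in the unused blocks of $V_i$, with the family $\mathcal I(Q)$. For each block $v$ that is used, or is ineligible for one of the chosen arcs, and each $x\in B$, add $|B|$ copies of $\{(v,x)\}$ with the family of all sets containing $x$. At most $\varepsilon|B|m$ members are added, so Proposition~\ref{prop:gadget} gives a defect $(\tau,X,a,J)$. The added members violate \eqref{eq:defect} at their blocks. Thus $a$ is unused, and it is eligible for the chosen arc of kind $(\tau,X)$.

For every $Q$ with center $i$ that is hard at $a$, and every $y\in X$, keep one vertex of $Q^-\cap J_y$ in an unused block if there is one. Delete all other vertices from the sets $J_y$. At most $k(a)$ vertices remain, and we obtain a certificate whose support is unused. The process yields at least $\varepsilon m/(2|B|(K+1))\ge2\nu\gamma m$ certificates, so some chosen arc is deficient.

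It follows that every light $i$ has a kind for which \emph{all} arcs leaving $i$ are deficient. At least $\varepsilon N/\nu$ light vertices share this kind. They span at least $(\varepsilon/\nu)^2\Delta N/8$ edges of that kind, and \eqref{eq:total-weight} provides one with the required weights.
\end{proof}

Fix such an edge $ij$, of kind $(\tau,X)$. A set $Q$ is hard at no more than $(K+1)h_{ij}(Q)$ blocks. By \eqref{eq:roles-weight}, \eqref{eq:roles-all}, and the choice of $R$, $K'$, and $t$, there is a set $\mathcal A\subseteq V_i$ of $\lceil\gamma m\rceil$ blocks, whose certificates have disjoint supports, such that every $a\in\mathcal A$ has at most $K'$ hard sets and satisfies
\begin{equation}\label{eq:good-root}
\sum_{Q\text{ hard at }a}w_{ij}(Q)\le\frac R{|B|},
\qquad
\sum_{Q:\ a\text{ outlying}}(1-p)^{k(Q,a)}\le\frac1{16|B|}.
\end{equation}

Fix $a\in\mathcal A$. For each $Q$ hard at $a$, each $x$ with $i\in\Gamma_x(Q)$, and each $y\in\tau$, take the set $\Gamma_x(Q)\setminus N[i]$ with tag $(x,y)$. By \eqref{eq:good-root}, Lemma~\ref{lem:transversal} applies. It gives a tagged set $W(a)\not\ni i$ such that $W(a)\cup\{i\}$ is independent in $\Psi_j$. For each set that the lemma requires to be met, choose a vertex $i'\in W(a)$ in it with its tag $(x,y)$. Then choose a block $v$ in the core of $Q$ for the arc $i'j$ with $(v,x)\in Q^-$. Call these blocks \emph{guards}.

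Let $Z_2(a)$ consist of the guards and the blocks other than $a$ in the support of its certificate. Put $Z(a)=Z_1(a)\cup Z_2(a)$. Then
\begin{equation}\label{eq:Z2}
|Z_2(a)|\le K+K'|B|^2.
\end{equation}
Cores have at most $f(t)$ blocks, a block lies in at most $K''$ cores for each arc, and supports are disjoint. Therefore $|Z(a)|$ and the number of sets $Z(a)$ containing any one block are bounded independently of $\xi$. The assignment $a\mapsto Z(a)$ defines the \emph{second popularity relation}.

Prescribe a pattern $\pi_a(v)$ for every $v\in Z(a)$. On the support of the certificate, it is $\{(x,y):(v,x)\in J_y\}$. For a guard, it consists of the tag of its group. For any other block, it consists of its role. All these patterns are independent in $C\square C$.

Make the same choices for the arc $ji$. They give a set $\mathcal B\subseteq V_j$ and objects $W(b)$, $Z(b)$, and $\pi_b$ for $b\in\mathcal B$.

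\subsection{Counting pairs of defects}\label{sec:count}

For $a\in\mathcal A$ and $b\in\mathcal B$, let $E_{ab}$ be the event that the following conditions hold.
\begin{itemize}[leftmargin=2em]
\item Each $v\in Z(a)$ and $b$ accept each other, and $\pi(v,b)=\pi_a(v)$ if $v\ne a$.
\item Each $v\in Z(b)$ and $a$ accept each other, and $\pi(v,a)=\pi_b(v)$ if $v\ne b$.
\item The pattern $\pi(a,b)$ is the union of $\pi_a(a)$ and the transpose of $\pi_b(b)$.
\end{itemize}
These conditions are consistent. The blocks of $Z(a)$ lie in groups that are independent in $\Psi_j$, so no bit of $b$ is required to take both values. The same holds for $a$. The two parts of $\pi(a,b)$ lie in $(\tau\setminus X)\times X$ and $X\times(\tau\setminus X)$, so their union is independent in $C\square C$ and avoids $X\times X$. Hence $\Pp(E_{ab})\ge\eta$ for some $\eta>0$ independent of $\xi$. Put $Y_{ab}=\mathbf 1_{E_{ab}}/\Pp(E_{ab})$.

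A helper $v$ is \emph{realized at $b$} if $v$ and $b$ accept each other and $\pi(v,b)$ consists of the role of $v$. Let $F_{ab}$ be the event that, for some $Q$ for which $a$ is outlying and some $y\in\tau$, no helper excluding $Q$ at $y$ is realized at $b$, or that the same happens with $a$ and $b$ interchanged.

Given $E_{ab}$, the petals of $(Q,a)$ outside the support of the certificate are realized independently, each with probability at least $p$. Indeed, the variables fixed by $E_{ab}$ already have the values these petals need, and the remaining variables of different petals are disjoint. By \eqref{eq:good-root} and $p\le4^{-D}$,
\begin{equation}\label{eq:F}
\Pp(F_{ab}\mid E_{ab})\le2|B|\cdot\frac{(1-p)^{-K}}{16|B|}\le\frac14.
\end{equation}

We also need the weights $Y_{ab}$ to be spread evenly over cells. Put
\[
\Theta(a)=\sum_z\Bigl|\sum_{b\in z\cap\mathcal B}(Y_{ab}-1)\Bigr|,
\]
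where $z$ ranges over the cells of $V_j$ that face a vertex outside $W(a)\cup\{i\}$. Define $\Theta(b)$ symmetrically. The point of the next bound is that it does not grow with $D$.

\begin{lemma}\label{lem:spread}
For every $v\in\mathcal A\cup\mathcal B$, we have $\E\Theta(v)\le3(K+K'|B|^2)m$.
\end{lemma}

\begin{proof}
Let $v=a\in\mathcal A$. Implied constants in this proof do not depend on $\xi$, $\Lambda$, or $m$. The cells $z$ are side cells for the arc $ji$. Call $b\in z\cap\mathcal B$ \emph{exceptional for $z$} if the second popularity relation ties $b$ through $z$ to a block of $Z_2(b)$.

By Lemma~\ref{lem:partitions}(ii), only $O(\xi m)$ blocks $b$ are tied through two cells to the same block of $Z_2(b)$. Every other $b$ is exceptional for at most $|Z_2(b)|$ cells. Since $\E|Y_{ab}-1|\le2$, inequality \eqref{eq:Z2} bounds the contribution of the exceptional terms by $2(K+K'|B|^2)m+O(\xi m)$.

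Now take nonexceptional $b,b'\in z\cap\mathcal B$. The events $E_{ab}$ and $E_{ab'}$ involve disjoint sets of variables unless
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item $\sigma_{i'}(b)\cap\sigma_{i'}(b')\ne\varnothing$ for some $i'\in W(a)\cup\{i\}$, or
\item $\sigma_i(Z(b))\cap\sigma_i(Z(b'))\ne\varnothing$.
\end{enumerate}
The cell $z$ faces no vertex of $W(a)\cup\{i\}$, so Lemma~\ref{lem:partitions}(i) shows that $O(\Lambda)$ pairs satisfy (i). In (ii), consider a common cell. If it comes from $Z_2(b)$ or $Z_2(b')$, then by \eqref{eq:unpopular} it is not popular for $z$ in the second relation. Otherwise it comes from both $Z_1(b)$ and $Z_1(b')$, and it is not popular for $z$ in the first relation. In either case, once $b$ and this cell are fixed, there are fewer than $\xi\Lambda$ choices for $b'$. So $O(\xi\Lambda^2)$ pairs satisfy (ii).

The nonexceptional part of the sum for $z$ thus has variance $O(\xi\Lambda^2/\eta)$ and expected absolute value $O(\sqrt\xi\,\Lambda)$. There are $O(m/\Lambda)$ cells, and $\xi$ is sufficiently small.
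\end{proof}

Define
\[
\Sigma=\sum_{a\in\mathcal A,\,b\in\mathcal B}Y_{ab}(1-\mathbf 1_{F_{ab}})-\frac{2K'}D\sum_{v\in\mathcal A\cup\mathcal B}\Theta(v).
\]

\begin{lemma}\label{lem:concentration}
With high probability, $\Sigma\ge\gamma^2m^2/2$ for every profile.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, Lemma~\ref{lem:spread}, and the choice of $D$, we have $\E\Sigma\ge5\gamma^2m^2/8$. There are $O(m^2)$ bits and patterns. A block lies in $O(1)$ sets $Z(\cdot)$ and is a petal for $O(\log^5m)$ blocks. A cell lies in $O(1)$ sets $\sigma(\cdot)$. Hence one variable affects $O(\log^5m)$ pairs $(a,b)$ and changes $\Sigma$ by $O(\log^5m)$. McDiarmid's inequality gives failure probability $\exp(-\Omega(m^2/\log^{10}m))$, and there are $\exp(O(m\log^3m))$ profiles.
\end{proof}

\subsection{An uncovered nonedge}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an outcome $H$ satisfying Lemmas~\ref{lem:small-side} and~\ref{lem:concentration}. Suppose a family $\mathcal Q$ of at most $(2-4\varepsilon)n$ independent sets covers its nonedges, and use the objects chosen for the profile of $\mathcal Q$.

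A set $Q$ that is hard at $a\in\mathcal A$ is \emph{stray at $a$} if it is not big at $j$, or if it is big but not wide at $j$ and $u(Q)\notin W(a)\cup\{i\}$. Stray sets at $b\in\mathcal B$ are defined symmetrically.

Consider a pair $(a,b)$ for which $E_{ab}$ holds and $F_{ab}$ fails. Assume that $b$ is near no block of $Z(a)$ and no helper of $a$, and likewise with $a$ and $b$ interchanged. This assumption excludes $o(m^2)$ pairs. We claim that $b$ meets a set stray at $a$, or $a$ meets a set stray at $b$.

Suppose not. The $|X|^2$ pairs $\{(a,x),(b,y)\}$ with $x,y\in X$ are nonedges. Let $Q$ cover one of them. By Lemma~\ref{lem:small-side}, one of its ends lies in $Q^-$. Say that $(a,x)\in Q^-$. The set $Q$ contains no neighbor of $(b,y)$, and this has the following consequences.
\begin{itemize}[leftmargin=2em]
\item The block $a$ is in the core of $Q$, since $F_{ab}$ fails.
\item The set $Q$ is hard at $a$. Otherwise more than $k(a)$ helpers exclude $Q$ at $y$, and one of them is outside the support of the certificate. It is realized at $b$ by $E_{ab}$.
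\item The set $Q$ is big at $j$, since it is not stray.
\item It is not wide at $j$, and $u(Q)\notin W(a)$. Otherwise a guard with tag $(x,y)$ contains a vertex of $Q$ adjacent to $(b,y)$.
\end{itemize}
Since $Q$ is not stray, $u(Q)=i$. Also $Q$ misses $J_y$, because every vertex of $J_y$ is adjacent to $(b,y)$. So $Q$ is counted in \eqref{eq:certificate}. As $Q$ has at most $\alpha(C[X])$ vertices in $\{b\}\times X$, fewer than $|X|^2/2$ of the nonedges are covered by sets with $(a,x)\in Q^-$. By symmetry, fewer than $|X|^2/2$ are covered by sets with $(b,y)\in Q^-$. Some nonedge is uncovered, and this contradiction proves the claim.

It remains to bound the weight of the blocks met by one stray set. We show that every $Q$ stray at $a$ satisfies
\begin{equation}\label{eq:stray}
\sum_{b\in\mathcal B\text{ meeting }Q}Y_{ab}\le\frac{2\xi m}\eta+\delta m+\frac2D\,\Theta(a).
\end{equation}
If $Q$ is not big at $j$, the first term suffices. Otherwise, for at least $D/2$ values of $s$, the set $Q$ is dense in fewer than $\delta m'$ cells of $\mathcal P^s_{j\,u(Q)}$. For such an $s$, it meets at most $\xi m$ blocks outside these cells. The cells themselves carry weight at most $\delta m$ plus their terms in $\Theta(a)$. They do occur in $\Theta(a)$, since $u(Q)\notin W(a)\cup\{i\}$. Averaging over these values of $s$ gives \eqref{eq:stray}.

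Each block of $\mathcal A\cup\mathcal B$ has at most $K'$ stray sets. The claim, \eqref{eq:stray}, and its symmetric version give
\[
\Sigma\le2\lceil\gamma m\rceil K'\Bigl(\frac{2\xi}\eta+\delta\Bigr)m+o(m^2)<\frac{\gamma^2m^2}2,
\]
contrary to Lemma~\ref{lem:concentration}.

Hence $\cc(\overline H)>(2-4\varepsilon)n$, and $\alpha(\overline H)=2$ by Lemma~\ref{lem:triangle-free}. This holds for every sufficiently large multiple $n$ of $N|B|\Lambda$. The other orders are obtained by adding a bounded number of isolated vertices to $H$. Since $\varepsilon$ was arbitrary, the theorem follows. Corollary~\ref{cor:sharp} follows from Lemma~\ref{lem:upper}, as graphs with independence number two are claw-free.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Nguyen, Scott, Seymour, and Thomass\'e \cite{NSST} asked for which graphs $F$ every graph with no induced $F$ satisfies \eqref{eq:conjecture}. They observed that $F$ must be an induced subgraph of the claw. Theorem~\ref{thm:main} rules out the claw and the independent triple. Graphs with no induced $P_3$ are disjoint unions of cliques, so the answer consists exactly of the induced subgraphs of $P_3$.

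The graphs of Theorem~\ref{thm:main} have fractional clique covers of weight at most $3n/2$. They therefore show that the integrality gap for clique covers of graphs with independence number two is at least $4/3-o(1)$.

We have made no attempt to control the constants, and the proof gives no useful rate for the error term in Corollary~\ref{cor:sharp}. It remains to determine the order of this error term and the least order of a graph with independence number two that violates \eqref{eq:conjecture}.

\end{document}
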